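\documentclass[aip,apl,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hout}{h_{\rm out}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optical signals of maximal entropy from static, non-invertible
electro-optical transformations of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much complexity Mach-Zehnder modulators can draw from a
chaotic signal without delay or feedback. Let $h$ be the Kolmogorov-Sinai
entropy per sample of the source, and $H_0$ the entropy of one digitized
sample when the optical phase is uniform. We prove that the entropy rate
behind two cascaded modulators tends to $\min(h,H_0)$, the largest possible
value, as the gains grow. This holds for smooth chaotic and hyperchaotic
sources with a Sinai-Ruelle-Bowen measure under two non-degeneracy
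conditions, which we verify for the Lorenz equations. For a typical smooth
signal one modulator of gain $G$ suffices. If the source has dimension $D$
and $h<H_0$, the output words are then asymptotically those of independent
noise up to the sharp length $D\ln G/(H_0-h)$. No static transformation with
a comparable number of lobes does better.
\end{abstract}
\maketitle

Chaotic optical signals serve as carriers in communication systems and as
sources of random bits~\cite{Uchida}. Both uses call for signals that are as
unpredictable as possible at the finite resolution of a detector. Simple
oscillators, whose successive samples are strongly dependent, are far from
this goal.

Following earlier work on non-invertible functions~\cite{Trujillo},
Su\'arez-Vargas, M\'arquez and Gonz\'alez~\cite{SMG} drove a Mach-Zehnder
modulator (MZM) with chaos across several lobes of its transmission. They
measured flatter spectra and larger estimates of dimension and entropy.
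Other schemes have since produced wideband chaos~\cite{Wang,Zhao}. A smooth
static function, however, raises neither the true dimension nor the
Kolmogorov-Sinai (KS) entropy, so the increase reported in
Ref.~\onlinecite{SMG} concerns finite resolution, where chaos can imitate
noise~\cite{Falcioni}. Hart \emph{et al.}~\cite{Hart} stress that the
extractable entropy rate is bounded both by the KS entropy and by the entropy
of one digitized sample. Reaching these bounds is harder. Ordinary thresholds
lose entropy when misplaced~\cite{Bollt}. The theorems of Sinai and
Krieger~\cite{Sinai,Krieger} give optimal partitions, but these are merely
measurable and depend on the system. Optimal post-processing of the raw
bits~\cite{Beirami} uses long blocks, and cannot restore what the threshold
has lost.

In this Letter we prove that the MZM reaches the bounds at large gain, with
no memory and no adaptation to the source. We also find the exact law by which
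the apparent dimension of its output grows with the number of lobes. To our
knowledge neither result was known. Our collision estimates adapt ideas from
hashing~\cite{ILL} and from Boufounos's periodic quantizer with random
projections and dither~\cite{Boufounos}. In our first theorem no such
randomness is supplied: the chaos generates both the projections and the
dither.

The theory rests on the following model of the source. Its sampled state is
$s_j=T^js$, where $T$ is a $C^2$ diffeomorphism defined near a compact
invariant set $\Lambda\subset\mathbb R^d$. The signal is $x_j=f(s_j)$, with
$f$ of class $C^1$. The initial state is drawn from an ergodic
Sinai-Ruelle-Bowen (SRB) measure $\mu$ on $\Lambda$, whose positive Lyapunov
exponents are $\lambda_1,\dots,\lambda_u$, $u\ge1$. Zero exponents are
allowed, so sampled flows are included.

We use these standard facts~\cite{Ruelle79,LS,LY}. Almost every $s$ has a
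$u$-dimensional unstable manifold $W(s)$, with tangent space $E(s)$. For $s'$
near $s$ in $W(s)$ and all $k\ge0$,
\begin{equation}\label{back}
|s'_{-k}-s_{-k}|\le C(s)e^{-\lambda_*k}|s'-s|,\qquad\lambda_*>0 .
\end{equation}
There is a measurable partition into plaques $\xi(s)$, relatively compact
neighborhoods of $s$ in $W(s)$, on which the conditional measures of $\mu$
have densities. The KS entropy is $h=\lambda_1+\dots+\lambda_u$.

Let $\ell_j$ be the differential of $f\circ T^j$ at $s$, restricted to $E(s)$.
It gives the response of the $j$th sample to an unstable displacement. We
require:
\begin{description}
\item[Condition (i)] For every nonzero integer vector $(k_1,\dots,k_n)$,
almost surely $\sum_jk_j\ell_j\ne0$.
\item[Condition (ii)] There is an integer $w$ such that, almost surely, any
$w$ of the forms $\ell_j$ have no common nonzero null vector.
\end{description}
For $u=1$ the first condition implies the second.

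An MZM transmits a power proportional to $\cos^2(\theta/2)$, where the phase
$\theta$ is an affine function of the applied voltage. We detect the output of
one MZM, amplify it and apply it to a second. The two phases are
\begin{equation}\label{cascade}
\theta_j=G_1x_j+\phi_1,\qquad \Theta_j=G_2\cos\theta_j+\phi_2 ,
\end{equation}
with gains $G_1,G_2$ and biases $\phi_1,\phi_2$. A fixed digitizer turns the
final power into a symbol $Y_j=Q(\Theta_j)$. Thus $Q$ is a nonconstant step
function on the circle, which takes each value $y$ on a fraction $p(y)>0$ of
it. Writing $Y_1^n=(Y_1,\dots,Y_n)$ and $H$ for Shannon entropy, set
\[
H_0=-\sum_yp(y)\ln p(y),\qquad \hout=\lim_{n\to\infty}\frac{H(Y_1^n)}n .
\]
A comparator at half power has $H_0=\ln2$.

\medskip\noindent\textbf{Theorem 1.}
\emph{Under Conditions (i) and (ii),
\begin{equation}\label{rate}
\hout\longrightarrow\min(h,H_0)
\end{equation}
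as $\min(G_1,G_2)\to\infty$, uniformly in the biases.}
\medskip

\emph{Proof.} Fix any sequence of biases and of gains tending to infinity,
and put $G=G_1G_2$. Throughout, ``with high probability'' means with
probability tending to one.

\emph{Step 1: the phases become independent.} We claim that for fixed $n$ the
angles $\theta_1,\dots,\theta_n,\Theta_1,\dots,\Theta_n$ become uniform,
mutually independent, and independent of $s$. This is an instance of
Poincar\'e's method of arbitrary functions. Let
$\Phi=\sum_j(k_j\theta_j+k_j'\Theta_j)$, with integer coefficients not all
zero. By dominated convergence we may work on one plaque, in a chart
$z\in\mathbb R^u$. We must show that $\int ge^{i\Phi}dz\to0$ for every
compactly supported integrable $g$ carried by the set where Condition (i)
holds.

Suppose that, for some $\Gamma\to\infty$, we have
$\Phi(z+v/\Gamma)-\Phi(z)=\mathbf a(z)\cdot v+o(1)$ uniformly for bounded $v$.
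Translation is continuous in $L^1$, so averaging over $|v|\le R$ gives
\begin{equation}\label{osc}
\Big|\int ge^{i\Phi}dz\Big|\le\int|g|\,F(R\mathbf a(z))\,dz+o(1).
\end{equation}
Here $F(\mathbf a)$ is the modulus of the mean of $e^{i\mathbf a\cdot v}$ over
the unit ball. It is continuous and vanishes at infinity.

If $k'=0$, take $\Gamma=G_1$ and $\mathbf a=\sum k_j\nabla x_j$. This vector
is nonzero by Condition (i), and we let $R\to\infty$. If $k'\ne0$, take
$\Gamma=G$ and $\mathbf a=-\sum k'_j\sin\theta_j\nabla x_j$. By the first
case, the right side of Eq.~(\ref{osc}) tends to its mean over independent
uniform $\theta_j$. For such angles $\mathbf a\neq0$ almost surely, because
$\nabla x_j\ne0$. Letting $R\to\infty$ proves the claim.

In particular $\hout\le H(Y_1)\to H_0$. Also $\hout\le h$, by the definition
of KS entropy. It remains to bound $\hout$ from below. Step 1 alone cannot do
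this, since $\hout$ involves $n\to\infty$ at fixed gain.

\emph{Step 2: reduction to a linear problem.} Take $s$ and independent uniform
angles, put $b_j=-\sin\theta_j$, and let $V_n$ be the volume of the set of
$v\in E(s)$ with $|v|\le\sqrt d$ and
\begin{equation}\label{lin}
Q\big(\Theta_j+b_j\ell_j(v)\big)=Q(\Theta_j),\qquad1\le j\le n .
\end{equation}
We show that, for $c>0$,
\begin{equation}\label{red}
\liminf_n\Prob(V_n\ge e^{-cn})=0\ \Longrightarrow\ \liminf\hout\ge c .
\end{equation}

Add to $\phi_2$ a shift uniform in $[-\zeta,\zeta]$, and cover $\mathbb R^d$
by a uniformly translated grid of cubes of side $1/G$. Let $A(s)$ consist of
the points of $\xi(s)$ that share with $s$ its cube and its whole output past
$(Y_j)_{j\le0}$. Let $P_A(s)$ be the conditional probability on $A(s)$ of the
word $Y_1^n(s)$. Conditioning reduces entropy, so for each shift and grid
\begin{equation}\label{cond}
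n\hout=H(Y_1^n\mid Y_{\le0})\ge\E[-\ln P_A].
\end{equation}

For $v\in E(s)$, let $s[v]$ be the nearby point of $W(s)$ whose orthogonal
projection on $s+E(s)$ is $s+v/G$. For large $G$, the set $A(s)$ lies in
$\{s[v]:|v|\le\sqrt d\}$. By Eq.~(\ref{back}) it contains
$\{s[v]:|v|\le\kappa\}$, unless $s$ is within $2\kappa/G$ of a grid face or
some $\Theta_{-k}$ is within $C'(s)\kappa e^{-\lambda_*k}$ of a jump of $Q$.
Given $s$, the random grid and shift make these exceptions have total
probability at most $C''(s,\zeta)\kappa$. For $\eps>0$ we can therefore fix
$\kappa$, independent of $n$ and of the gains, so that both inclusions hold
with probability at least $1-\eps-o(1)$.

Almost every $s$ is a Lebesgue point at which the plaque density is positive.
When the inclusions hold, it follows that $P_A\le C_\kappa V_n^G+o(1)$, where
\[
V_n^G=\vol\{|v|\le\sqrt d:\ Y_1^n(s[v])=Y_1^n(s)\}.
\]
Moreover $\Theta_j(s[v])=\Theta_j(s)+b_j\ell_j(v)+o(1)$, uniformly for bounded
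$v$. Under the limit law, $\Theta_j+b_j\ell_j(v)$ is almost surely a jump of
$Q$ only for a null set of $v$. Hence $V_n^G\to V_n$ in law, by Step 1.
By Eq.~(\ref{cond}), the average of $\hout$ over the shift has lower limit at
least
\[
\big[1-\eps-\Prob(V_n\ge e^{-cn})\big]\big[c-n^{-1}\ln(2C_\kappa)\big]
\]
for all large $n$. Let $n\to\infty$ along a suitable sequence, and then
$\eps\to0$.

Finally, by Step 1 the shift changes a symbol with probability
$O(\zeta)+o(1)$. By Fano's inequality it changes $\hout$ by
$O(\zeta|\ln\zeta|)+o(1)$. Letting $\zeta\to0$ proves Eq.~(\ref{red}).

\emph{Step 3: the volume $V_n$.} Fix $\eps>0$, and let $v_i$ be the
coordinates of $v$ in an Oseledets basis of $E(s)$. Let $k(v)$ be the first
$j\in[1,n]$ with $\max_ie^{\lambda_ij}|v_i|\ge e^{2\eps n}$, or $n+1$ if there
is none. The formula $h=\sum\lambda_i$ and Oseledets' theorem give
\begin{gather}
\vol\{|v|\le\sqrt d:\ k(v)=k\}\le C(s)e^{2u\eps n-hk},\label{box}\\
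|DT^jv|\ge c(s)e^{\eps n}\qquad(k(v)\le j\le n),\label{grow}
\end{gather}
with $c(s)>0$.

Fix an integer $m>w/\eps$. By Condition (ii) and compactness of the unit
sphere there is a measurable $\delta(s)>0$ such that, for every $v$, fewer
than $w$ of $|\ell_0(v)|,\dots,|\ell_{m-1}(v)|$ are below $\delta(s)|v|$. Cut
$[0,n]$ into windows of length $m$. By stationarity, the expected fraction of
windows that start at a state with $\delta<1/n$ tends to zero. Apply
Eq.~(\ref{grow}) at the start of each other window after $k(v)$. With high
probability, and for all $v$ at once, we get $|\ell_j(v)|\ge e^{\eps n/2}$ for
all but $2\eps n$ of the times $j\in[k(v),n]$.

Now condition on $s$ and on the $\Theta_j$. The $b_j$ are independent and have
a density, so $tb_j$ becomes uniform modulo $2\pi$ as $|t|\to\infty$. At each
of the times just found, Eq.~(\ref{lin}) thus has probability at most
$e^\eps p(Y_j)$ for large $n$. By the law of large numbers, with high
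probability $\prod_{j=k}^np(Y_j)\le e^{-H_0(n-k)+\eps n}$ for all $k$.
Integrating over $v$ with Eq.~(\ref{box}) gives, with high probability,
\[
\E[V_n\mid s,\Theta]\le e^{C\eps n}\sum_{k=1}^{n+1}e^{-hk-H_0(n-k)} ,
\]
where $C$ depends only on $u$ and $p$. By Markov's inequality the hypothesis
of Eq.~(\ref{red}) holds for every $c<\min(h,H_0)$. \hfill$\square$
\medskip

Equation (\ref{rate}) has two regimes. If $h\le H_0$, the digitized output
retains in the limit all the entropy of the source, although no generating
partition has been sought. If $h\ge H_0$, its relative entropy rate with
respect to independent symbols of law $p$, namely
$\mathcal K=-\E\ln p(Y_1)-\hout$, tends to zero. By Marton's
inequality~\cite{Marton}, the two infinite sequences can be coupled so that
they differ in a fraction at most $\sqrt{\mathcal K/2}$ of their places. This
proves, for the entire output stream, a precise form of the statistical
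independence proposed in Ref.~\onlinecite{SMG}.

As a first application, consider real-analytic $T$ and $f$, with $\mu$
Bernoulli and $f$ not almost surely constant. Then Condition (i) is automatic.
Indeed, suppose that the differential of $U=\sum k_jf\circ T^j$ vanishes on
$E(s)$ with positive probability. The unstable manifolds are
analytic~\cite{Ruelle79} and the plaque measures have densities, so $U$ is
constant on $W(s)$ for a set of $s$ of positive measure. Measurable unions of
unstable manifolds form, up to null sets, the Pinsker algebra
(Ref.~\onlinecite{LY}, Theorem B), which is trivial for a Bernoulli measure.
Hence $U$ is almost surely constant. The spectral measure of $x_j-\E x_j$ is
then carried by the finitely many zeros of $\sum k_je^{ij\omega}$. Mixing
excludes spectral lines, so $f$ is almost surely constant, a contradiction.

The Lorenz equations with the classical parameters $(10,28,8/3)$ have an SRB
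measure with one positive exponent $\lambda$~\cite{Tucker}, and their flow is
Bernoulli~\cite{LMP}. For \emph{any} nonconstant analytic signal on this
attractor, such as a coordinate, and \emph{any} sampling period $\tau$, we
obtain
\begin{equation}
\hout\longrightarrow\min(\lambda\tau,H_0).
\end{equation}
In particular, two modulators and a half-power comparator read at
$\tau=\ln2/\lambda$ give asymptotically fair and independent bits, in the
above sense, at the highest possible rate of $\lambda/\ln2$ bits per unit
time.

Next we ask what the single modulator of Ref.~\onlinecite{SMG} can do, and
what limits the growth of dimension seen there. As in embedding
theory~\cite{SYC}, we consider a typical signal. Fix $M\ge1$, $\sigma>0$, and a
smooth function $\chi$ equal to 1 on $[-1,1]^d$ and to 0 outside $[-2,2]^d$.
With $y_{iz}=2^is-z$, set
\begin{equation}\label{psi}
\psi(s)=\sigma\sum_{i\ge0}\sum_{z\in\mathbb Z^d}
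\frac{\chi(y_{iz})\,(g_{iz}+\mathbf g_{iz}\cdot y_{iz})}{2^{(M+1)i}},
\end{equation}
where all coefficients are independent standard Gaussians. On a bounded set,
those of level $i$ are almost surely $O(\sqrt{i+1})$. Thus $\psi$ is $C^M$,
with norm proportional to the arbitrarily small $\sigma$. It is drawn once and
kept fixed, so it injects no noise, and all entropies refer to a fixed $\psi$.
The system is now
\begin{equation}\label{single}
x_j=(f+\psi)(s_j),\quad\Theta_j=Gx_j+\phi,\quad Y_j=Q(\Theta_j).
\end{equation}
The number of lobes spanned is proportional to $G$. Conditions (i) and (ii)
are no longer assumed.

\medskip\noindent\textbf{Theorem 2.}
\emph{(a) For almost every $\psi$, the system (\ref{single}) obeys
Eq.~(\ref{rate}) as $G\to\infty$.}

\emph{(b) Suppose that $\ln\mu(B(s,r))/\ln r\to D$ almost surely as $r\to0$.
Let $G\to\infty$ and $n/\ln G\to t\in(0,\infty)$. Then, in probability over
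$\psi$,
\begin{equation}\label{block}
H(Y_1^n)=\min\{nH_0,\ D\ln G+nh\}+o(\ln G).
\end{equation}
In the same sense, the total variation distance between $Y_1^n$ and $n$
independent symbols of law $p$ tends to $0$ if $t(H_0-h)<D$, and to $1$ if
$t(H_0-h)>D$.}

\emph{(c) In the setting of (b), for almost every $\psi$, any static map from
$x_j$ to the same alphabet with $O(G)$ switching points satisfies
$H(Y_1^n)\le D\ln G+nh+o(\ln G)$. Its distance from those independent symbols
tends to $1$ if $t(H_0-h)>D$.}
\medskip

We first describe the source at fine resolution. Let $L\to\infty$ and
$\rho=e^{-aL}$, with $a>0$ fixed. Let $X_j$ be the cube containing $s_j$ in a
uniformly translated grid of side $\rho$. Call an orbit segment
\emph{interior} if it stays $\rho/L^2$ away from the grid faces. Segments of
length $O(L)$ are interior with high probability. Let $e^\beta>1$ be a
Lipschitz constant for $T$ and $T^{-1}$ on $\Lambda$. The following lemma is
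close to a scaling law of Dong and Qiao for hyperbolic measures~\cite{DQ}. We
need a conditional form that allows zero exponents.

\medskip\noindent\textbf{Lemma.}
\emph{Let $m/L$ tend to a positive constant. With high probability:}

\emph{(A) $X_1^m$ lies in a list of $e^{hm+o(L)}$ words determined by $X_0$;}

\emph{(B) $I:=-\ln\mu(X_1^m\mid X_{\le0})=hm+o(L)$.}

\emph{Moreover, (C) for each $\gamma>0$, the points $s_1,\dots,s_n$ are at
least $e^{-\gamma n}$ apart with high probability as $n\to\infty$.}
\medskip

\emph{Proof.} For (A) we use Ruelle's counting argument~\cite{Ruelle78}. Refine
the grid by the factor $\lceil L^3\rceil$. For fixed $q$ and large $L$, the
$T^q$-image of the fine cube containing $s$ meets at most
$N_q(s)=C_d\prod_i\max(1,\varsigma_i)$ fine cubes, where the $\varsigma_i$ are
the singular values of $DT^q(s)$. Since $q^{-1}\ln N_q\to h$ in $L^1$, we can
fix $q$ so that the error is below $\eps^2$. With probability at least
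$1-\eps$, the product of the $N_q$ at the times $0,q,2q,\ldots\le m$ is then at
most $e^{(h+\eps)(m+q)}$. In a tree, at most $N$ paths of a given length have a
product of branching numbers at most $N$. So, given $X_0$, the fine cubes at
these times come from a list of size $L^{O(1)}e^{(h+\eps)m}$. Among interior
segments they determine $X_1^m$. As $\eps$ is arbitrary, (A) follows.

By (A), $I\le(h+\eps)m$ with high probability. At most $C^m$ words can follow
$X_0$, so $\Prob(I>m\ln C+x)\le e^{-x}$ and $I/m$ is uniformly integrable. Its
mean is the entropy rate of the grid partition, which tends to $h$ as
$\rho\to0$. These three facts give (B).

For (C), take $L=n$, $a=\gamma/2$ and $m=\lceil\gamma n/(4\beta)\rceil$.
Suppose that $|s_i-s_j|<e^{-\gamma n}$ with $i<j$, and let $l$ be the multiple
of $m$ with $l<j\le l+m$. For $l<k\le l+m$ we have
$|s_k-s_{k-(j-i)}|<\rho/L^2$. If the segment is interior, then
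$X_k=X_{k-(j-i)}$, so $X_{l+1}^{l+m}$ is one of at most $n$ words determined by
$X_{\le l}$. By (B) this has probability at most $o(1)+ne^{-hm/2}$. The number
of possible $l$ is bounded. \hfill$\square$
\medskip

\emph{Proof of Theorem 2(a).} Suppose that $s_1,\dots,s_n$ are $5\sqrt d\,r$
apart, where $r=2^{-i}$. For each $j$ choose a term of level $i$ in
Eq.~(\ref{psi}) with $\chi=1$ near $s_j$. It vanishes near the other points.
Condition on all coefficients except the slopes of these terms. For fixed $s$
and $v$, the $\ell_j(v)$ are then independent Gaussians with standard
deviations $\sigma r^M|DT^jv|$.

Almost every orbit is aperiodic, so Fubini's theorem gives Condition (i) for
almost every $\psi$. Step 1 (its first case) and Step 2 now apply, with
$b_j=1$. In Step 3, use (C) to take $r$ of order $e^{-\eps n/(2M)}$. By
Eq.~(\ref{grow}), the standard deviations tend to infinity uniformly for
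$j\ge k(v)$. Averaging over the slopes, in place of the $b_j$, gives the same
bound on $V_n$. Thus $\Prob(V_n\ge e^{-cn})\to0$ on average over $\psi$, for
each $c<\min(h,H_0)$. By Fatou's lemma, the hypothesis of Eq.~(\ref{red})
holds for almost every $\psi$ and all such rational $c$. \hfill$\square$
\medskip

\emph{Proof of Theorem 2(c).} Put $L=\ln G$ and take $a>1$. At most
$C\rho^{-D-\eps}$ cubes contain a point with $\mu(B(s,\rho))\ge\rho^{D+\eps}$.
So, by (A), $X_1^n$ lies with high probability in a fixed list of
$e^{DaL+hn+o(L)}$ words. Because $\ell_0\neq0$ almost surely, $x_0$ has a
density. The values within $O(\rho)$ of a switching point have total length
$O(G^{1-a})$, and hence probability $o(1)$. With high probability, $X_1^n$
therefore determines all but $o(n)$ output symbols. Letting $a\downarrow1$, we
find that $Y_1^n$ lies with high probability in a list of $e^{DL+hn+o(L)}$
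words. This bounds its entropy. If $t(H_0-h)>D$, independent symbols of law
$p$ fall in this list with vanishing probability. \hfill$\square$
\medskip

\emph{Proof of Theorem 2(b).} The upper bound in Eq.~(\ref{block}) follows from
(c) and from $H(Y_1)\to H_0$. For the rest, fix a small $\gamma>0$ and a large
integer $N$. Rounding $n$ up, we may assume $n=Nm$. Choose $r=2^{-i}$ within a
factor 2 of $G^{-\gamma}$, and set
\[
\delta=G^{-1+(M+2)\gamma},\qquad a=1-(M+3)\gamma-\beta t/N .
\]
Then $a$ is as close to 1 as we wish, and $2\delta e^{\beta m}<\rho/L^2$ for
large $G$.

Cut $[1,n]$ into $N$ blocks of length $m$. For a nonempty set $J$ of blocks,
let $Z_J$ record $X_j$ at all times in these blocks and at the time preceding
each of them. With high probability,
\begin{equation}\label{pin}
\mu\{s':Z_J(s')=Z_J(s)\}\le e^{-DaL-hm|J|+o(L)} .
\end{equation}
To see this, apply the chain rule in time order. The first cube has measure at
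most $\rho^{D-o(1)}$. Each block contributes its probability given part of its
past. The ratio of this to its probability given the whole past has mean at
most 1, so it is at most $L$ with high probability. Now apply (B).

Let $S$ be the set of $s$ that satisfy Eq.~(\ref{pin}) for all $J$, whose
segment $s_0,\dots,s_n$ is interior, and whose points $s_1,\dots,s_n$ are
$5\sqrt d\,r$ apart. Using (C), we can fix the grid so that $\mu(S)\to1$. The
set $S$ does not depend on $\psi$.

For $s,s'\in S$, let $J(s,s')$ be the set of blocks containing a time $j$ with
$|s_j'-s_k|<\delta$ for some $k\in[1,n]$. Fix $s$, and one such pair $(j,k)$
for each block of $J$. Any two compatible orbits $s'$ stay within
$2\delta e^{\beta m}$ of each other at the times recorded by $Z_J$, so they
have the same $Z_J$. There are at most $n^{2N}$ choices of the pairs.
Therefore, for $J\neq\emptyset$,
\begin{equation}\label{close}
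\mu\{s'\in S:J(s,s')=J\}\le e^{-DaL-hm|J|+o(L)} .
\end{equation}

Consider now the points $s_1,\dots,s_n$, together with the $s_j'$ at times
outside the blocks of $J(s,s')$. Call them $\mathbf p_l$. They are at least
$\delta$ apart, and each term of level $i$ in Eq.~(\ref{psi}) involves at most
two of them. For real $\alpha_l$, and with $y_{lz}=\mathbf p_l/r-z$, the
variance of $\sum_l\alpha_lG\psi(\mathbf p_l)$ is at least
\[
(\sigma Gr^{M+1})^2\sum_z\Big|\sum_l\alpha_l\chi(y_{lz})\,(1,y_{lz})\Big|^2 .
\]
For each $l$ choose $z$ with $\chi(y_{lz})=1$. Its summand is at least
$c\,\alpha_l^2\delta^2$, since the vector $(1,y_{lz})$ is at distance at least
$\sqrt c\,\delta$ from the line spanned by the vector of the other point, if
there is one. Each $z$ is chosen at most twice. So the variance is at least
$c'G^{2\gamma}|\alpha|^2$. The phases at these points are thus jointly
Gaussian, and the nonconstant Fourier coefficients of their law modulo $2\pi$
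have absolute sum at most
\[
\sum_{k\in\mathbb Z^{2n}\setminus\{0\}}e^{-c'G^{2\gamma}|k|^2/2}=o(1).
\]
Their joint density is therefore $1+o(1)$ times the uniform density, uniformly
in $s,s'\in S$.

For a word $y$, let $p_n(y)=\prod_jp(y_j)$ and
$\nu(y)=\mu\{s\in S:Y_1^n=y\}$. Call $y$ \emph{typical} if on each block
$-\sum\ln p(y_j)$ is within $L^{2/3}$ of $mH_0$. Typical words have
$p_n$-mass $1-o(1)$. For a typical $y$, the probability over $\psi$ that both
$s$ and $s'$ produce $y$ is at most
\[
(1+o(1))\,p_n(y)^2e^{(mH_0+L^{2/3})|J(s,s')|}.
\]
Integrating with Eq.~(\ref{close}) gives, uniformly in typical $y$,
\begin{align}
\E_\psi\,\nu(y)&=(1+o(1))\,p_n(y),\label{m1}\\
\E_\psi\,\nu(y)^2&\le(1+o(1))\,p_n(y)^2\big(1+e^{\Delta+o(L)}\big),\label{m2}
\end{align}
where $\Delta=n(H_0-h)_+-DaL$ and $x_+=\max(x,0)$.

If $t(H_0-h)<D$, take $a$ so close to 1 that $\Delta/L$ has a negative limit.
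Equations (\ref{m1}) and (\ref{m2}) give
$\E_\psi|\nu(y)-p_n(y)|=o(p_n(y))$. Summing over typical $y$ shows that the
total variation distance tends to zero.

For any $t$, Eq.~(\ref{m2}) shows that the typical words with
$\nu(y)>p_n(y)e^{\Delta_++\eps L}$ have expected $\nu$-mass $o(1)$. By
Eq.~(\ref{m1}), with high probability $\nu$ then gives mass $1-o(1)$ to words
with $-\ln\nu(y)\ge nH_0-\Delta_+-2\eps L$. Concavity of entropy yields
\[
H(Y_1^n)\ge\min\{nH_0,\ DaL+nh\}-2\eps L-o(L).
\]
Let $\eps\to0$ and $a\to1$. \hfill$\square$
\medskip

For $h<H_0$, Theorem 2 says that the digitized delay vectors are distributed
like those of independent noise up to the embedding dimension
\begin{equation}
n_*\sim\frac{D\ln G}{H_0-h},
\end{equation}
and no further. The gain exposes $D\ln G$ nats stored in the state, each
sample spends $H_0$, and the dynamics restores $h$. Any apparent dimension can
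thus be reached from a low-dimensional source, but the number of lobes must
grow exponentially with it, whatever static characteristic is used.

These results have limits. They are asymptotic, and give no error estimate for
the two to eight lobes used in Ref.~\onlinecite{SMG}. They neglect noise and
the bandwidth of the electronics. They require a smooth finite-dimensional
source with an SRB measure, so they do not cover piecewise-linear circuits or
delay equations. We also leave open whether one modulator suffices for every
unperturbed signal satisfying Conditions (i) and (ii).

In summary, static Mach-Zehnder transformations are asymptotically optimal
extractors of the entropy of chaos. Two modulators attain the rate
$\min(h,H_0)$, unconditionally so for the Lorenz attractor. For typical
signals one modulator attains it as well, and produces independent words of
the greatest length that its number of lobes allows. The speed of convergence
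with the gain is the next question of practical interest.

\end{document}
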